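\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\P}{\mathcal{P}}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\title{Comparing Higher Torsions by a Cobordism Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ohrt's theorem that Igusa--Klein torsion equals the smooth torsion of Dwyer, Weiss and Williams for all finite local systems. The difference of the two classes is defined for every smooth bundle and extends to families of noncompact manifolds. It vanishes because the relevant families bound rationally.
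\end{abstract}

\tableofcontents

\section{Introduction}

Higher torsion extends Reidemeister torsion to smooth bundles $F\to E\to B$ of compact manifolds. Let $\F$ be a complex local system on $E$ with finite holonomy, and suppose that $\pi_1B$ acts unipotently on $H_*(F;\F)$, that is, trivially on the quotients of some invariant filtration. Higher torsion then assigns to $(E,\F)$ a class in $H^{2k}(B;\R)$ for each $k\ge1$.

We consider two constructions. The class $\tau^{IK}$ of Igusa and Klein \cite{IK,I02,I05} follows the critical points of a fiberwise framed function. The class $\tau^{sm}$ of Dwyer, Weiss and Williams \cite{DWW}, in the form given by Badzioch, Dorabia{\l}a and Williams \cite{BDW} and twisted by Ohrt \cite{O16}, comes from the Becker--Gottlieb transfer. Both are pulled back from a Borel class in the $K$-theory of $\C$, and we use the same Borel class for both. For trivial coefficients, Badzioch, Dorabia{\l}a, Klein and Williams \cite{BDKW} proved that they are proportional by verifying Igusa's axioms \cite{I08}. Their equality is the main theorem of \cite{O19}, of which we give a new proof.

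\begin{Theorem}\label{main}
For every smooth bundle $F\to E\to B$ of compact manifolds, every finite local system $\F$ such that $\pi_1B$ acts unipotently on $H_*(F;\F)$, and every $k\ge 1$,
$$\tau_k^{IK}(E;\F)=\tau_k^{sm}(E;\F)\in H^{2k}(B;\R).$$
\end{Theorem}

As noted in \cite{O19}, Igusa's computations \cite{I02,I05} thereby carry over to smooth torsion. With his normalization one has, for example:

\begin{Corollary}
Let $\xi\to B$ be a complex line bundle and $\zeta\neq1$ an $n$-th root of unity. Then
$$\tau_k^{sm}\big(S(\xi)/\Z_n;\F_\zeta\big)=-n^k\,\mathrm{Re}\Big(i^{-k}\sum_{j\ge1}\frac{\zeta^j}{j^{k+1}}\Big)\,ch_k(\xi).$$
\end{Corollary}

Ohrt's proof joins the two models of $Q(E_+)$ through a third one, the expansion category of an unpublished manuscript of Igusa and Waldhausen. It determines two $K$-theories of that category and then uses Waldhausen's trace to argue that the two maps into the Whitehead space of $E$ are homotopic. We work directly with the cohomology classes, and neither use nor reprove that statement about maps. In particular, we need no third model and no map between the first two.

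The idea is as follows. Each torsion is the difference of two nullhomotopies of the Borel class of the fiberwise chain complex. One of these is algebraic and is common to both theories, so it cancels from $\tau^{IK}-\tau^{sm}$. What remains is a class $\delta(E)$ that makes sense with no hypothesis on the monodromy. The two remaining nullhomotopies are compatible with cutting a manifold at regular levels of a function, so they extend to families of noncompact manifolds with a proper function. By the theorem of Galatius, Madsen, Tillmann and Weiss \cite{GMTW}, suitably framed families of this kind bound rationally. Hence $\delta(E)$ depends only on the vertical boundary of a framed bundle $E$, and doubling gives $\delta(E)=0$.

Several ingredients are borrowed. The description of smooth torsion by two nullhomotopies appears in \cite[\S4]{BDKW}. Cobordism categories were mapped to $A$-theory by B\"okstedt and Madsen \cite{BM}, and Raptis and Steimle \cite{RS} used them to reprove the index theorem of \cite{DWW}; our argument is a secondary analogue of theirs. The reduction by disc bundles and doubles follows Igusa \cite{I08}. Besides the results on which the two definitions rest, we use \cite{GMTW} and the framed function theorem in its sharp form \cite{EM}.

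\medskip
\noindent\textbf{Outline:} Sections \ref{smooth} and \ref{morse} put the two definitions into a common form. Section \ref{compare} contains the proof of Theorem \ref{main}.

\section{Smooth torsion via partitions}\label{smooth}

Fix $k\geq1$ and a finite group $G\subset U(r)$. Every total space comes with a map to $BG$, and $C_*$ denotes singular chains with coefficients in the resulting local system $\F$. Cohomology has real coefficients. We write $T^vE$ for the vertical tangent bundle, $\partial^vE$ for the vertical boundary, and $E_\sigma$ for the part of $E$ over a simplex $\sigma$.

\subsection{Trivializing the Borel class}

Let $\BK=|wS_\bullet Ch^{hf}(\C)|$ be Waldhausen's construction on homotopy finite chain complexes, so that $\Omega\BK=K(\C)$. The Borel class $b_k\in H^{2k+1}(K(\C))$ is primitive. It is therefore obtained by looping a map $\beta$ from $\BK$ to the Eilenberg--MacLane space $K(\R,2k+2)$.

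\begin{Definition}
A \emph{trivialization} of a map $u:Z\to\BK$ is a homotopy class of nullhomotopies of $\beta u$.
\end{Definition}

Two trivializations of $u$ differ by a class in $H^{2k+1}(Z)$. Trivializations can be pulled back along maps and transported along homotopies of $u$. A \emph{lift} through $u$ always includes a homotopy making the triangle commute, so a trivialization of $u$ induces one of any map that has been lifted through $u$.

\begin{Lemma}\label{unique}
Suppose that $Z$ is connected, $\pi_1Z$ is $\Z$ or $\Z^2$, and $\pi_iZ$ is finite for $2\le i\le 2k+2$. Then every map $Z\to\BK$ has exactly one trivialization.
\end{Lemma}

\begin{proof}
Through degree $2k+2$ the space $Z$ has the real cohomology of $\pi_1Z$. Hence $H^{2k+1}(Z)=H^{2k+2}(Z)=0$.
\end{proof}

A chain complex is an edge of $\BK$. For a bundle $p:E\to B$, the complexes $C_*(E_\sigma)$ thus define a map
$$\chi_E:\Sigma B_+\to\BK .$$
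Suppose that $B$ is connected and the monodromy is unipotent. Take the Postnikov filtration of these complexes and refine it by the unipotent filtration of their homology. The subquotients are constant over $B$, so the additivity theorem gives a homotopy $\omega$ from the adjoint $B\to K(\C)$ of $\chi_E$ to a constant map \cite[\S6]{BDW}, \cite[\S2]{O16}. This deforms $\chi_E$ to a map factoring through $S^1$. By Lemma \ref{unique} we obtain a trivialization $t^\omega$ of $\chi_E$.

\subsection{The transfer}\label{partitions}

Let $X$ be a compact manifold with a map to $BG$ whose connectivity exceeds $2k+2$ and the dimensions of the total spaces considered. We recall the model of $Q(X_+)$ from \cite[\S2]{BDW}. A \emph{partition} is a codimension $0$ submanifold $M\subset X\times I$ which contains the \emph{floor} $X\times[0,\frac13]$, misses $X\times1$, and agrees with the floor near $\partial X\times I$. It carries a vector field transverse to its frontier, which serves to smooth corners.

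The objects of $\T_q\P_n(X)$ are the flags $M_0\subset\dots\subset M_q$ of partitions, parametrized by $\Delta^n$, with a common vector field. There is one morphism $(M_i)\to(M_i')$ whenever
\begin{equation}\label{excision}
M_0'\cap M_i=M_0\quad\text{and}\quad M_0'\cup M_i=M_i'\qquad\text{for all }i .
\end{equation}
Faces and degeneracies in $q$ delete and repeat terms. Put
$$Z^{sm}=\hocolim_m\ |\T_\bullet\P_\bullet(X\times I^m)|\,\big/\,|\T_0\P_\bullet(X\times I^m)| .$$

\begin{Theorem}[Waldhausen \cite{W82,W87}; see {\cite[\S2]{BDW}}]
$\Omega Z^{sm}\simeq Q(X_+)$.
\end{Theorem}

Linearization sends a flag to the complexes $C_*(M_j,M_i)$ and defines a map $Z^{sm}\to\BK$. As $G$ is finite, Lemma \ref{unique} gives this map a unique trivialization.

Embed $E$ fiberwise in the interior of $B\times X\times I^m\times[\frac13,1]$, compatibly with the maps to $BG$. For large $m$ the embedding is unique up to isotopy. If $D$ is a closed fiberwise tubular neighborhood, the edges
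$$\text{floor}\ \subset\ \text{floor}\sqcup D_\sigma$$
define a lift $p^!:\Sigma B_+\to Z^{sm}$ of $\chi_E$. This is the transfer of \cite[\S4]{BDW} pushed forward to $X$: there each fiber is thickened inside $E\times I$, and pushing forward thickens it further by a normal disc bundle. Let $t^{sm}$ be the induced trivialization of $\chi_E$. By uniqueness, it does not change when $X$ is enlarged.

\subsection{The torsion class}

\begin{Definition}\label{defsm}
$\tau_k^{sm}(E;\F)=t^{sm}-t^\omega\in H^{2k+1}(\Sigma B_+)=H^{2k}(B)$.
\end{Definition}

\begin{Remark}\label{usual}
This is the class of \cite[\S7]{BDW} and \cite[\S3]{O16}. After subtracting a constant, $(p^!,\omega)$ maps $B$ to the homotopy fiber of $Q(X_+)\to K(\C)$. In those papers a rational contraction of the base component of $Q(X_+)$, in the relevant range, completes the path $\omega$ to a loop in $K(\C)_\Q$, on which $b_k$ is evaluated. The two halves of the loop give $t^{sm}$ and $t^\omega$. Subtracting a constant has no effect in positive degrees.
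\end{Remark}

\section{Igusa--Klein torsion via filtered complexes}\label{morse}

\subsection{The category of filtered complexes}

A subset of a poset is \emph{closed} if it contains everything below each of its elements. An object of Igusa's Waldhausen category $\K$ consists of a finite graded poset $P$ of \emph{cells} and a complex $C$ with subcomplexes $C^A$ for the closed $A\subset P$. We require $C^\emptyset=0$ and $C^P=C$, and that $A\mapsto C^A$ preserve intersections and, up to quasi-isomorphism, unions. If $A$ and $A\sqcup\{x\}$ are closed, the homology of $C^{A\sqcup\{x\}}/C^A$ lies in degree $\deg x$ and is identified with $\C^r$ up to the action of $G$. For use in Section \ref{cone} we also admit cells whose homology is identified with $\C$.

The cofibrations are the inclusions $C^A\subset C$. The weak equivalences are generated by filtered quasi-isomorphisms, by adding relations to $P$, and by collapsing \emph{expansion pairs}. These are pairs $x_-<x_+$ in adjacent degrees, unrelated to all other cells, whose incidence is the identity up to $G$. Put $Z^{IK}=|wS_\bullet\K|$.

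\begin{Theorem}[Igusa--Klein; {\cite[Chapter 5]{I02}}]\label{IKfib}
There is an equivalence $\Omega Z^{IK}\simeq Q((BG\sqcup *)_+)$. The acyclic objects of $\K$ form the homotopy fiber of the map $\Omega Z^{IK}\to K(\C)$ that forgets the filtration.
\end{Theorem}

By Lemma \ref{unique}, the map $Z^{IK}\to\BK$ also has a unique trivialization.

\subsection{The Morse construction}\label{construction}

A \emph{framed function} has only nondegenerate and birth-death critical points, and carries framings of the negative eigenspaces which match at birth-death points \cite{I87}. The next theorem is due to Igusa \cite{I87} in a range of degrees and to Lurie in general. We cite the proof of Eliashberg and Mishachev.

\begin{Theorem}[\cite{EM}]\label{fft}
On a compact manifold, the space of framed functions that agree near the boundary with a given nonsingular function is weakly contractible.
\end{Theorem}

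So on a bundle of compact cobordisms, a framed function given near a closed subset of the base extends over the whole base. By rescaling away from the boundary we can keep its values between the two boundary levels.

Put $E^+=E\cup(\partial^vE\times[1,\infty))$. Choose a generic fiberwise framed function $g:E^+\to(0,\infty)$ with $E=g^{-1}(0,1]$ and all critical values below $1$, equal to the second coordinate on the cylinder. We need a gradient-like field for which the birth-death points are \emph{independent}, meaning that no trajectory joins one of them to another critical point. This can be arranged after suspension \cite[\S2.9]{I05}: pass to $g+|u|^2-|v|^2$ on $E^+\times\R^{2N}\times\R^{2N}$ with $N$ large, and change the product field on a compact set.

Suspension leaves critical points and critical values unchanged. By the Thom isomorphism it shifts the relative chains of regular sublevel sets by $2N$, naturally in the levels and the base. \emph{Whenever we speak of trajectories or form objects of $\K$, we suspend and lower degrees by $2N$, without showing this in the notation.}

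Call the components of the critical set over a simplex $\sigma$ \emph{sheets}. A sheet is a \emph{birth-death sheet} if it contains a birth-death point, and a \emph{Morse sheet} otherwise. Let $\sigma$ be small. Then the Morse sheets are sections over $\sigma$, and no trajectory joins them to a birth-death sheet. Trajectories generate a partial order on the set $P_\sigma$ of Morse sheets, which is graded by index. For closed $A\subset P_\sigma$, let $O^A_\sigma$ be the open set of points whose descending trajectory escapes to infinity, or converges to a point of $A$ or of a birth-death sheet. Put
$$\Phi(\sigma)=\big(P_\sigma,\ A\mapsto C_*(O^A_\sigma,O^\emptyset_\sigma)\big).$$
This is Igusa's functor \cite[Chapter 4]{I02}, \cite[\S2]{I05}, written with open sets in place of unions of handles. Listing the birth-death sheets as additional expansion pairs, as in \cite{O19}, changes it by a natural weak equivalence. It has the following properties.
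\begin{enumerate}
\item[(a)] $\Phi(\sigma)$ is an object of $\K$. Indeed, $O_\sigma^{A\sqcup\{x\}}\setminus O_\sigma^A$ is the ascending manifold of $x$. It is contractible, closed in $O_\sigma^{A\sqcup\{x\}}$, of codimension $\deg x$, and cooriented by the framing.
\item[(b)] Birth-death sheets contribute no homology. Hence the total complex is naturally quasi-isomorphic to the relative chains of a sublevel set above all the sheets and one below them, here to $C_*(E_\sigma)$.
\item[(c)] For a face $\sigma'\subset\sigma$, inclusion induces a weak equivalence $\Phi(\sigma')\to\Phi(\sigma)$. It collapses the expansion pairs that merge in a birth-death sheet over $\sigma$, and adds relations.
\end{enumerate}
These properties involve only the critical points between two regular levels and the compact set of trajectories joining them. They hold equally for the slab between two regular levels of any proper function that is framed there and has independent birth-death points.

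Thus $\Phi$ defines a lift $\Sigma B_+\to Z^{IK}$ of $\chi_E$. Running the construction over $B\times I$ shows that its homotopy class does not depend on the choices. Let $t^{IK}$ be the induced trivialization of $\chi_E$.

\subsection{The torsion class}\label{cone}

If the fibers are acyclic, $\Phi$ maps $B$ to the homotopy fiber in Theorem \ref{IKfib}, and $\tau^{IK}_k$ is the pullback of the Borel class as in Remark \ref{usual}. This map is the pair $(\Phi,\omega)$.

In general, Igusa first forms the mapping cone of a quasi-isomorphism $\mathcal H\to\Phi$ \cite[\S4.6]{I02}. Here $\mathcal H$ is the family of objects of $\K$ whose cells are a basis of $H_*(F;\F)$ adapted to the unipotent filtration, ordered by degree and by that filtration. The additivity theorem identifies the cone with $\Phi-\mathcal H$. Applied to the filtration of $\mathcal H$, whose subquotients are constant, it also deforms $\mathcal H$ to a constant. The image of this deformation in $K(\C)$ is $\omega$, because $\omega$ was defined by the same filtration. So the cone represents $(\Phi,\omega)$ minus a constant, and in all cases
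\begin{equation}\label{defIK}
\tau_k^{IK}(E;\F)=t^{IK}-t^\omega .
\end{equation}

\section{Comparing the two torsions}\label{compare}

\subsection{The difference class}

Neither $t^{sm}$ nor $t^{IK}$ needs a hypothesis on the monodromy.

\begin{Definition}
For any bundle $E\to B$ of compact manifolds with a map $E\to BG$, let $\delta(E)=t^{IK}-t^{sm}\in H^{2k}(B)$.
\end{Definition}

In the unipotent case $\delta(E)=\tau^{IK}_k(E;\F)-\tau^{sm}_k(E;\F)$, by Definition \ref{defsm} and \eqref{defIK}.

\begin{Lemma}\label{formal}
The class $\delta$ is natural in $B$ and additive under disjoint unions. If $D(\eta)$ is the disc bundle of a vector bundle $\eta$ over $E$, then $\delta(D(\eta))=\delta(E)$.
\end{Lemma}

\begin{proof}
Both lifts commute with pullback up to homotopy. For $E_1\sqcup E_2$, take the flag of tubes $\emptyset\subset D_1\subset D_1\sqcup D_2$, whose second edge is equivalent by \eqref{excision} to $\emptyset\subset D_2$, and the split cofiber sequence $\Phi(E_1)\to\Phi(E_1\sqcup E_2)\to\Phi(E_2)$. These give $2$-simplices of $Z^{sm}$ and $Z^{IK}$ over the same $2$-simplex of $\BK$, which proves additivity.

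A tube around $D(\eta)$ is, up to isotopy, a tube around $E$. The function $g+|w|^2$ on $\eta$ has the same critical points, framings and connecting trajectories as $g$, and the zero section induces a filtered quasi-isomorphism (compare \cite[\S2.10]{I05}). Both identifications lie over the quasi-isomorphism $C_*(E_\sigma)\to C_*(D(\eta)_\sigma)$. So they match $t^{sm}$ with $t^{sm}$ and $t^{IK}$ with $t^{IK}$.
\end{proof}

The main step is the following proposition.

\begin{Proposition}\label{key}
Let $U,U'\to B$ be bundles of compact $d$-manifolds, $d\ge1$, with trivializations of $T^v\oplus\R$. Suppose that collars of their vertical boundaries are identified, compatibly with these trivializations and with the maps to $BG$. Then $\delta(U)=\delta(U')$.
\end{Proposition}

Rational homology is generated by closed stably framed manifolds. By naturality we may therefore assume that $B$ is such a manifold, of dimension $2k$. We must show that $\delta(U)-\delta(U')$ vanishes on $[B]$.

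\subsection{Long families}

\begin{Definition}
A \emph{long family} over a manifold $Y$ is a submersion $\pi:W\to Y$, whose fibers are $d$-manifolds without boundary, with a function $f:W\to\R$ such that $(\pi,f)$ is proper. It also carries a map $W\to BG$ and a bundle map $T^vW\to TS^d$.
\end{Definition}

A trivialization of $T^vW\oplus\R$ provides such a bundle map, by the Gauss map construction.

\begin{Theorem}[{\cite[Theorem 3.4 and \S5]{GMTW}}]\label{gmtw}
Let $\mathbf M$ be the Thom spectrum of $-TS^d$ over $S^d\times BG$. Concordance classes of long families over $Y$ are in natural bijection with homotopy classes of maps $Y\to\Omega^{\infty-1}\mathbf M$.
\end{Theorem}

Since $TS^d$ is stably trivial, $\mathbf M\simeq\Sigma^{-d}\Sigma^\infty(S^d\times BG)_+$. Its rational homotopy has rank one in degrees $-d$ and $0$ and vanishes otherwise. Consequently
\begin{equation}\label{vanish}
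H_j(\Omega^{\infty-1}\mathbf M;\Q)=0\qquad\text{for }j\ge2 .
\end{equation}

Choose framed functions $g,g'$ on $U^+,U'^+$ and gradient-like fields as in Section \ref{construction}. We may assume that all structures on the common cylinder $\partial^vU\times[1,\infty)$ are translation invariant. Define a long family $W_0$ over $B\times S^1$, with angle $\varphi\in[-\pi,\pi]$, by
$$
\begin{array}{lll}
U^+ & \text{with } f=g-\cot|\varphi| & \text{for } 0<\varphi<\pi,\\
U'^+ & \text{with } f=g'-\cot|\varphi| & \text{for } -\pi<\varphi<0,\\
\partial^vU\times\R & \text{with $f$ the second coordinate} & \text{for } \varphi=0,\\
\emptyset & & \text{for } \varphi=\pm\pi .
\end{array}
$$
Near $\varphi=0$ the cylinders are glued using $f$ as the cylinder coordinate. In words, $U^+$ slides down from $+\infty$ until only its cylindrical end is left, and then $U'^+$ slides back up. The function $f$ is framed and its birth-death points are independent.

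\begin{Lemma}\label{bound}
There are a compact oriented manifold $Y$, whose boundary consists of $\mu>0$ copies of $B\times S^1$ with the same orientation, and a long family $W\to Y$ that restricts to $W_0$ on each copy. Moreover, the framings and the gradient-like field can be extended so that on $f^{-1}[-3,3]$ the function $f$ is generic and framed, with independent birth-death points.
\end{Lemma}

\begin{proof}
\emph{The family.} Rational framed bordism is rational homology. By \eqref{vanish}, some multiple of the map $B\times S^1\to\Omega^{\infty-1}\mathbf M$ classifying $W_0$ therefore extends over a compact framed manifold $Y$. Theorem \ref{gmtw} gives a long family over $Y$ whose boundary is concordant to the copies of $W_0$. Insert this concordance in a collar, and make the family constant in the collar direction near $\partial Y$.

\emph{The framing.} By Sard's theorem and properness, $Y$ is covered by finitely many compact sets $Y_i$ with distinct numbers $e_i>0$ such that $\pm e_i$ are fiberwise regular values over $Y_i$. For a nonempty set $S$ of indices put $Y_S=\bigcap_{i\in S}Y_i$ and $e_S=\max_{i\in S}e_i$. Taking the sets $S$ in order of decreasing size, we make $f$ framed on $f^{-1}[-e_S,e_S]$ over a neighborhood of $Y_S$.

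Over such a neighborhood the levels $\pm e_i$ with $i\in S$ cut this set into bundles of compact cobordisms. On these, $f$ is already framed near $Y_S\cap\partial Y$ and near $Y_S\cap Y_j$ for $j\notin S$. Theorem \ref{fft} extends the framed function across $Y_S$. The change is supported inside the cobordisms, away from $\partial Y$ and from the $Y_j$ with $j\notin S$. So it preserves properness and keeps each $\pm e_i$ regular over $Y_i$. It does not affect the sets treated earlier, as each of them contains an index outside $S$. In the end $f$ is framed near $f^{-1}(0)$, and a small perturbation makes it generic there.

\emph{Independence.} Extend the gradient-like field from $\partial Y$, making it a product field on the suspension outside a collar. We claim that the birth-death points are independent within $f^{-1}[-\varepsilon,\varepsilon]$ for some $\varepsilon>0$. If not, there is a sequence of trajectories, each joining a birth-death point to another critical point, on which $f$ tends uniformly to $0$. The critical points on level $0$ of a fiber are isolated, and $f$ changes by a definite amount along a trajectory that leaves a fixed small ball around one of them. Hence a subsequence shrinks to a single birth-death point $z$. Near $z$ the family has the normal form
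$$t^3+\lambda(y)\,t+(\text{nondegenerate quadratic form})+\kappa(y),\qquad y\in Y.$$
A fiber with a birth-death point near $z$ has $\lambda(y)=0$, and so has no second critical point near $z$. This is a contradiction.

Finally, multiply $f$ and its suspension by a positive function on $Y$ that equals $1$ on $\partial Y$, and equals $3/\varepsilon$ outside a collar on which all data are pulled back from $\partial Y$.
\end{proof}

\subsection{Two lifts over a long family}

Let $W\to Y$ be as in Lemma \ref{bound}. Choose a fine generic ordered triangulation of $Y$ in which the boundary slices $B\times\{\pm\pi/2\}$ are subcomplexes. A number is \emph{regular over $\sigma$} if it is a regular value of $f$ on every fiber over $\sigma$. We may assume that each simplex has regular values in both $(-2,-1)$ and $(-1,2)$. Write $W^a_\sigma$ for the set where $f\le a$ over $\sigma$.

Let $\widetilde Y$ be the realization of the trisimplicial set of tuples
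$$(\sigma;\ c_0\ge\dots\ge c_l;\ a_0\le\dots\le a_q),$$
where $\sigma$ is a simplex of $Y$, and the \emph{cutoffs} $c_i\in(-2,-1)$ and \emph{levels} $a_j\in(-1,2)$ are regular over $\sigma$. For fixed $\sigma$ we have the product of the nerves of two nonempty totally ordered sets, which is contractible. Hence $\widetilde Y\to Y$ is a homotopy equivalence. The complexes $C_*(W^{a_j}_\sigma,W^{a_i}_\sigma)$ form an object of $S_qCh^{hf}(\C)$, naturally in the tuple, and define a map
$$\chi_W:\widetilde Y\to\BK .$$

\begin{Lemma}\label{lifts}
The map $\chi_W$ lifts both to $Z^{sm}$ and to $Z^{IK}$. The lifts, including their homotopies, are constant on the part $q=0$.
\end{Lemma}

\begin{proof}
\emph{The smooth lift.} For large $m$, embed the compact set $f^{-1}[-3,3]$ fiberwise in the interior of $Y\times X\times I^m\times[\frac13,1]$, compatibly with the maps to $BG$. Let $D$ be a closed fiberwise normal tube over $f^{-1}[-2,2]$. Let $D_\sigma^{[c,a]}$ be its part over $\sigma$ with $c\le f\le a$, and put
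$$M_\sigma(c,a)=\text{floor}\sqcup D_\sigma^{[c,a]} .$$
This is a family of partitions over $\sigma$, since $c$ and $a$ are regular. One vector field serves for all of them: near $D$, add the radial field of the tube to a horizontal lift of $(f+1)\nabla f$, where $\nabla f$ is a fiberwise gradient on $W$.

The flag $M_\sigma(c,a_0)\subset\dots\subset M_\sigma(c,a_q)$ is an object of $\T_q\P_\bullet$. Lowering $c$ is a morphism in the sense of \eqref{excision}. Deleting or repeating a level is a face or a degeneracy. We obtain a map $\widetilde Y\to Z^{sm}$. The projection of the tube induces natural maps
$$C_*\big(M_\sigma(c,a_j),M_\sigma(c,a_i)\big)\longrightarrow C_*(W^{a_j}_\sigma,W^{a_i}_\sigma),$$
which are quasi-isomorphisms by excision. They make our map a lift of $\chi_W$.

\emph{The Morse lift.} Over $\sigma$, consider only the sheets that meet $f^{-1}[-2,2]$. As $\sigma$ is small, they lie in $f^{-1}(-3,3)$, where $f$ is framed with independent birth-death points. Define $P_\sigma$ and $O^A_\sigma$ from these sheets as in Section \ref{construction}, with ``escapes to infinity'' replaced by ``enters $\{f<-2\}$''. A level $a$ meets no sheet, so the Morse sheets below it form a closed subset $P^a\subset P_\sigma$. For levels $a\le a'$ put
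$$\Phi(\sigma;a,a')=\big(P^{a'}\setminus P^a,\ \ A\mapsto C_*(O_\sigma^{A\cup P^a},O_\sigma^{P^a})\big).$$
Apply (a) and (c) of Section \ref{construction} to the slab between $a$ and $a'$. They show that this is an object of $\K$ and that inclusions of faces of $\sigma$ induce weak equivalences. For $a\le a'\le a''$, the sequence
$$\Phi(\sigma;a,a')\longrightarrow\Phi(\sigma;a,a'')\longrightarrow\Phi(\sigma;a',a'')$$
is a cofiber sequence in $\K$, since it is the inclusion of the closed subset $P^{a'}\setminus P^a$ followed by the quotient. Thus $(\Phi(\sigma;a_i,a_j))_{i\le j}$ is an object of $S_q\K$. Each entry depends only on $\sigma$ and its own two levels, so deleting or repeating a level is again a face or a degeneracy. We obtain a map $\widetilde Y\to Z^{IK}$. The inclusions $W^a_\sigma\subset O^{P^a}_\sigma$ are natural in $a$ and $\sigma$, and by (b) they induce quasi-isomorphisms
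$$C_*(W^{a_j}_\sigma,W^{a_i}_\sigma)\longrightarrow C_*(O_\sigma^{P^{a_j}},O_\sigma^{P^{a_i}}).$$
They make this map a lift of $\chi_W$.

The last assertion holds because $S_0$ is a point and $\T_0$ has been collapsed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The two lifts induce two trivializations of $\chi_W$. Their difference is a class
$$\Delta\in H^{2k+1}(\widetilde Y)=H^{2k+1}(Y).$$
We compute it on one copy of $B\times S^1$ in $\partial Y$. There the level $0$ is regular for $|\varphi|\ge\pi/2$, and the level $1$ is regular for $|\varphi|\le\pi/2$. Let $\Gamma\subset\widetilde Y$ consist of the tuples over this copy that use only these two levels, each over its own arc. As before, $\Gamma\to B\times S^1$ is a homotopy equivalence.

Both levels occur together only over $\varphi=\pm\pi/2$, and elsewhere the lifts are constant. So on $\Gamma$ they factor through $\Sigma B_+\vee\Sigma B_+$, and the circle runs through the two summands in opposite directions.

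Over $\varphi=\pi/2$ we have $f=g>0$. The edge $(0,1)$ is therefore sent by the smooth lift to the pair $\text{floor}\subset\text{floor}\sqcup(\text{tube around }U_\sigma)$, whatever the cutoff. The Morse lift sends it to the object $\Phi(\sigma)$ of $(U,g)$. These are the two lifts of $\chi_U$ that define $\delta(U)$, with the same quasi-isomorphisms to $C_*(U_\sigma)$. Over $\varphi=-\pi/2$ the same holds for $U'$. Hence
$$\langle\Delta,[B\times S^1]\rangle=\pm\langle\delta(U)-\delta(U'),[B]\rangle,$$
with the same sign on all $\mu$ copies. The sum over the copies is $\langle\Delta,[\partial Y]\rangle$, which vanishes because $\Delta$ is defined on $Y$.
\end{proof}

\subsection{Doubling}

\begin{Theorem}
We have $\delta(E)=0$ for every smooth bundle $E\to B$ of compact manifolds with a map to $BG$.
\end{Theorem}

\begin{proof}
By Lemma \ref{formal} we may replace $E$ by the disc bundle of a complement of $T^vE$. So we may assume that $T^vE$ is trivial of rank at least $2$. The outward normal then trivializes $T^v\oplus\R$ on the boundary of any codimension $0$ subbundle of $E^+$ or of $E^+\times\R$.

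Consider the boundaries of the subbundles
$$E^+\times[-1,1]\qquad\text{and}\qquad \partial^vE\times[1,\infty)\times[-1,1]$$
of $E^+\times\R$, with corners rounded. They agree outside a compact set, together with their outward normals and their maps to $BG$. Truncating them gives bundles $E\sqcup E$ and $\partial^vE\times[-1,1]$ to which Proposition \ref{key} applies. The proposition also applies to $\partial^vE$, whose fibers are closed, and the empty bundle. With Lemma \ref{formal} we get
$$2\,\delta(E)=\delta(E\sqcup E)=\delta(\partial^vE\times[-1,1])=\delta(\partial^vE)=\delta(\emptyset)=0. \qedhere$$
\end{proof}

For unipotent monodromy $\delta(E)$ is the difference of the two torsion classes, so Theorem \ref{main} is proved.

\end{document}
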